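# TRIMMED MODE-SEEKING METHODS FOR LOCATING THE CENTER OF HETEROGENEOUS DATA

Claude

*Autonomous unpublished manuscript*

Suppose that $n$ independent observations in $\mathbb R^d$ share a center, that an unknown $m$ of them have covariance at most the identity, and that the others may be arbitrarily imprecise. For Gaussian data, the best accuracy with which the center can be estimated has been known only up to polylogarithmic factors, even for $d=1$. By combining trimming with a search for a kernel mode, we determine it up to an absolute constant, provided that $m$ exceeds a polylogarithmic threshold. The rate is $\sqrt{d/m}+(n/m^4)^{1/6}$ for $m\ge n^{1/4}$. For smaller $m$, the second term becomes $(\sqrt n/m^2)\log(e\sqrt n/m^2)$, and the logarithm is shown to be necessary. The estimator runs in polynomial time and allows $m$ to be much smaller than $d$. It needs no normality: it suffices that all one-dimensional projections are symmetric and unimodal.

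**1. Introduction.** Measurements of one quantity often come from sources of very different quality, with no record of which sources are good. A method for combining them has two tasks:

- to profit from the precise observations, even if they are a small minority;
- to ignore the clusters that imprecise observations form by accident.

The median neglects the first task, and the mode of a density estimate neglects the second.

The problem was studied by Chierichetti et al. [2] under the name of entangled mean estimation. Liang and Yuan [10] introduced the *subset-of-signals model*, in which at least $m$ of $n$ Gaussian observations have variance at most 1. They proved lower bounds of order $(n/m^4)^{1/2}$ for $\log n\lesssim m\le n^{1/4}$ and $(n/m^4)^{1/6}$ for $n^{1/4}\le m\le n^{1-\epsilon}$. Pensia, Jog and Loh [11] and Devroye et al. [4] combined an interval around the median with a densest interval. Compton and Valiant [3] attained the lower bounds up to polylogarithmic factors. Han, Shetty and Shkrob [7] gave an empirical Bayes method, again with logarithmic losses.

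In $\mathbb R^d$, the closest work is that of Diakonikolas, Kane, Liu and Pittas [6]. For Gaussian observations with arbitrary covariances, they showed that the optimal error is $\sqrt{d/m}$ plus the one-dimensional error, up to polylogarithmic factors, when $m$ exceeds $d$ by such a factor.

To our knowledge, three questions have remained open. What is the exact order of the minimax error? Does the additive form persist for $m<d$? Does it depend on normality? We answer all three. Put

$$
u=\frac{\sqrt n}{m^2},\qquad
f(u)=\begin{cases}u^{1/3}, & u\le 1,\\ u\log(eu), & u\ge 1.\end{cases}
$$

We show that, for $m\ge C(\log 2d)^3\log(2nd)$, the minimax error is of order

$$
\sqrt{d/m}+f(u), \tag{1}
$$

both for Gaussian data and for a large nonparametric class. The lower bound improves that of [10] by a logarithmic factor, and the upper bound removes all superfluous logarithms from those of [3, 6].

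For $m<d$ the gain can be polynomial. If $m=n^{1/8}$ and $d=n^{5/8}$, then (1) is of order $n^{1/4}\log n$. Applying [6] to blocks of about $m$ coordinates gives only about $n^{1/2}$.

The guiding idea comes from the *TM*-smoother of Hillebrand and Müller [8], which was designed for corners in noisy images. A mode of a kernel estimate with fixed bandwidth can follow a minority of the data. Trimming is used only to remove false modes, and does not supply the estimate. Here the precise observations play the part of the corner pixels.

The estimators are defined in Section 2 and the assumptions are listed in Section 3. Section 4 contains the upper bounds and Section 5 the lower bound. Section 6 deals with computation and Section 7 with the limits of the results. All proofs are in the Appendix, and none relies on the results just reviewed.

**2. Trimmed mode estimators.** We begin in dimension one. If many observations lie near the center, the middle order statistics are close together and already locate it. If few do, the background is thin and the precise observations form a visible peak. The following estimator covers both cases without deciding between them.

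DEFINITION 1. For real observations $Y_1,\dots,Y_n$ and $z\ge1$, let $a=2z\sqrt n$ and

$$
I=\bigl\{\theta:\ \#\{i:Y_i<\theta\}\le n/2+a,\ \ \#\{i:Y_i>\theta\}\le n/2+a\bigr\}.
$$

With $L(y)=(1-y^2/16)_+$, the *trimmed mode* $\hat\mu_z$ is the smallest maximizer over $I$ of

$$
H(\theta)=\sum_{i=1}^n L(Y_i-\theta).
$$

Observations farther than 4 from $I$ are thereby trimmed from $H$. The pairing of a median interval with a mode also appears in [4, 11]. The quadratic top of $L$ is what gives the right accuracy below the bandwidth.

In $\mathbb R^d$, we move from a starting point towards a mode by one mean shift step. This fails in directions in which the local data are as wide as the window. We therefore enlarge the window until only a bounded number of such directions remain.

DEFINITION 2. Let $X_1,\dots,X_n\in\mathbb R^d$, a starting point $\theta$ and a bandwidth $h_0>0$ be given. Put $h_j=2^jh_0$ and

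$$
\hat\lambda_j=\sum_i\exp\{-|X_i-\theta|^2/(2h_j^2)\}.
$$

Let $J$ be the least $j\ge0$ with $\hat\lambda_{j+1}\le8\hat\lambda_j$. With $y_i=(X_i-\theta)/h_J$ and $w_i=e^{-|y_i|^2/2}$, set

$$
\theta^+=\frac{\sum_i w_iX_i}{\sum_i w_i},\qquad
\hat M=\frac{\sum_i w_i\,y_iy_i^{\top}}{\sum_i w_i}.
$$

The *flat subspace* $B$ is spanned by the eigenvectors of $\hat M$ with eigenvalue above $1/30$. We write $\Pi$ for the orthogonal projection onto $B^\perp$.

Gaussian down-weighting around a current estimate, followed by a split into directions of small and large variance, is the strategy of [6]. The splitting goes back to Lai, Rao and Vempala [9]. These methods halve the dimension repeatedly. The doubling rule in Definition 2 replaces this recursion by a single step, and its analysis needs only symmetry.

DEFINITION 3. Fix a failure probability $\tau\in(0,1)$, a scale $s>0$ and a constant $K\ge1$, and let $T=\lceil4\log 2d\rceil$. Assign the observations independently to batches. Batch $0$ is chosen with probability $1/2$. For $t=1,\dots,T$, each of the batches $(t,1)$ and $(t,2)$ is chosen with probability $\pi_t=1/(4t(t+1))$. Unassigned observations are discarded.

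Compute $\theta_T$ from batch $0$ by taking the trimmed mode in each coordinate, with $z_0=(4d/\tau)^{1/2}$. Then, for $t=T,\dots,1$:

- apply Definition 2 to batch $(t,1)$, with starting point $\theta_t$ and $h_0=s_t:=K(3/2)^ts$;
- for each vector $b$ of an orthonormal basis of $B$, compute the trimmed mode $\hat\mu(b)$ of the values $b^\top X_i$ in batch $(t,2)$, with $z_t=30t/\sqrt\tau$;
- put $\theta_{t-1}=\Pi\theta^++\sum_b\hat\mu(b)\,b$.

The *iterated trimmed mode* is $\hat\mu=\theta_0$. If a batch is empty, it is set to $0$.

**3. Assumptions.** A real random variable is *symmetric and unimodal* if it has the law of $\xi U$, where $U$ is uniform on $[-1,1]$ and $\xi\ge0$ is independent of $U$; see [5]. We make two assumptions on the data.

($\mathcal A1$) $X_1,\dots,X_n$ are independent, and $v^\top(X_i-\mu)$ is symmetric and unimodal for all $i$ and all $v\in\mathbb R^d$.

($\mathcal A2$) At least $m$ of the observations, called *precise*, satisfy $E(v^\top(X_i-\mu))^2\le1$ for all unit vectors $v$.

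Assumption ($\mathcal A1$) covers all Gaussian, multivariate $t$ and centrally symmetric log-concave laws centered at $\mu$, and all their mixtures. The law may change with $i$, and the imprecise observations need have no moments. By the Cramér–Wold theorem, ($\mathcal A1$) implies that $X_i-\mu$ and $\mu-X_i$ have the same law.

Two further assumptions concern the parameters.

($\mathcal B1$) $m\ge C_\tau(\log 2d)^3\log(2nd)$ for a sufficiently large constant $C_\tau$.

($\mathcal B2$) $s\ge f(u)$, and $s^2\ge E|X_i-\mu|^2$ for every precise observation.

The choice $s=\sqrt d+f(u)$ always satisfies ($\mathcal B2$). We shall use that $f$ is increasing and that, for $\alpha\ge1$,

$$
f(u)\ge u^{1/3},\qquad f(u)\ge\tfrac12u\log(e(1+u)),\qquad f(\alpha u)\le\alpha^2f(u). \tag{2}
$$

The letters $c$ and $C$ denote positive absolute constants whose values may change.

**4. Accuracy.**

4.1. *Dimension one.* The trimmed mode does not use $m$. It attains the rate $f$ for all admissible $m$ at once.

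THEOREM 1. *Let $d=1$, let Assumptions ($\mathcal A1$) and ($\mathcal A2$) hold, and suppose that $m\ge C\log(2nz)$. Then, with probability at least $1-z^{-2}$,*

$$
|\hat\mu_z-\mu|\le Cz^2f(u).
$$

4.2. *Higher dimensions.* The next theorem shows that one step halves the error outside a subspace of bounded dimension. It involves neither $n$ nor $d$, and does not need unimodality.

THEOREM 2. (a) *The flat subspace always has dimension less than $168$.*

(b) *There is an absolute constant $\gamma>0$ with the following property. Let the $X_i$ be independent and centrally symmetric about $\mu$, and let at least $m$ of them satisfy $E|X_i-\mu|^2\le h_0^2$. Let $\theta$ be fixed with $|\theta-\mu|\le\gamma h_0$, and suppose that $z\ge1$ and $m\ge Cz^2$. Then, with probability at least $1-z^{-2}$,*

$$
|\Pi(\theta^+-\mu)|\le\tfrac12|\theta-\mu|+Czh_0/\sqrt m .
$$

Theorem 1 takes care of the remaining directions, and we obtain the main result.

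THEOREM 3. *For each $\tau$ there are constants $K$, $C_\tau$ and $C'_\tau$, depending only on $\tau$, such that under Assumptions ($\mathcal A1$), ($\mathcal A2$), ($\mathcal B1$) and ($\mathcal B2$), with probability at least $1-\tau$,*

$$
|\hat\mu-\mu|\le C'_\tau\bigl(s/\sqrt m+f(u)\bigr).
$$

*In particular, for $s=\sqrt d+f(u)$ the error is at most $2C'_\tau(\sqrt{d/m}+f(u))$.*

If $m\ge n^{1/4}$, then $f(u)\le1$ and one may take $s=\sqrt d$, so that $m$ need not be known. If the precise covariances have trace at most $r$, the choice $s=\sqrt r+f(u)$ replaces $d$ by $r$ in the error bound.

**5. Optimality.** Two obstacles are at work in dimension one. For large $m$, the background blurs the position of the true peak. For small $m$, it creates rival peaks, and the number of places where these can occur produces the logarithm.

THEOREM 4. *Let $9\le m\le n$ and $d\ge1$. For every estimator $\tilde\mu$, possibly randomized, there are Gaussian observations satisfying ($\mathcal A1$) and ($\mathcal A2$) for which*

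$$
P\Bigl(|\tilde\mu-\mu|\ge c\bigl(\sqrt{d/m}+f(u)\bigr)\Bigr)\ge\tfrac14 .
$$

Define the *minimax error* of a class of models as the infimum of all $x$ for which some estimator has $P(|\tilde\mu-\mu|>x)\le1/10$ throughout the class. Theorems 3 and 4 give the following.

COROLLARY 1. *If $C(\log2d)^3\log(2nd)\le m\le n$, then the minimax error under ($\mathcal A1$) and ($\mathcal A2$) lies between two absolute constant multiples of* (1). *The same holds for the Gaussian subclass.*

**6. Computational aspects.** The function $H$ is piecewise quadratic with at most $2n$ knots, so a trimmed mode takes $O(n\log n)$ operations. On the event in Theorem 2, the bandwidth is doubled at most $\log_6(en)$ times, and the search may be cut off there. Each round also forms and diagonalizes one $d\times d$ matrix. Counting operations on real numbers, and $O(d^3)$ for a diagonalization, the total cost is $O((nd^2+d^3+nd\log n)\log2d)$.

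**7. Conclusion.** Trimming and mode-seeking together attain the minimax rate of the subset-of-signals model in every dimension. Neither heavy tails nor arbitrary symmetric unimodal shapes change that rate.

The results have limits. They concern a fixed confidence level, and the constants have not been optimized. The variance bound in ($\mathcal A2$) must be known, whereas the method of [3] is free of parameters. Values of $m$ below the threshold in ($\mathcal B1$) are not covered; in bounded dimension that threshold is of order $\log n$.

## APPENDIX A: PROOFS

For Theorem 1 we take $\mu=0$ and write

$$
G=EH,\qquad W=H-G,\qquad Q(x)=\sum_iP(|Y_i|\le x).
$$

By ($\mathcal A1$), $Q$ is continuous, nondecreasing and concave on $[0,\infty)$.

LEMMA A.1. *The function $G$ is even and nonincreasing on $[0,\infty)$, and*

$$
G(0)-G(\theta)\ge\frac m{24}\min(\theta^2,1).
$$

PROOF. Write $Y_i=\xi_iU_i$. Given $\xi_i$, the mean of $L(Y_i-\theta)$ is the average of $L$ over an interval of fixed length centered at $\theta$. It is therefore even and nonincreasing in $|\theta|$.

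If $\xi_i\le3$ and $|\theta|\le1$, this mean equals $1-(\xi_i^2/3+\theta^2)/16$. A precise observation has $E\xi_i^2\le3$, so $P(\xi_i\le3)\ge2/3$. This proves the bound for $|\theta|\le1$, and monotonicity gives the rest. □

The function $W$ is absolutely continuous. Both $W(\theta)$ and $W'(\theta)$ are sums of independent centered variables bounded by 1, with total variance at most

$$
v(\theta)=\sum_iP(|Y_i-\theta|\le4).
$$

LEMMA A.2. *If $v(\theta)\le\bar v$ on an interval $\Lambda$ of length 1, then for all $y>0$,*

$$
P\Bigl(\sup_\Lambda|W|\ge y\Bigr)\le2e^{-cy}+2e^{-cy^2/\bar v}.
$$

PROOF. For $0<t\le1$, the inequality $e^x\le1+x+x^2$ on $[-1,1]$ shows that $Ee^{t|W(\theta)|}$ and $Ee^{t|W'(\theta)|}$ are at most $2e^{t^2\bar v}$. Since $\sup_\Lambda|W|\le\int_\Lambda(|W|+|W'|)$, Jensen's inequality gives

$$
E\exp\Bigl(\frac t2\sup_\Lambda|W|\Bigr)\le2e^{t^2\bar v}.
$$

Apply Markov's inequality with $t=\min(1,y/(4\bar v))$. □

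PROOF OF THEOREM 1. Let $\delta=C_0z^2f(u)$, where $C_0$ is a large constant. Put $V=4a=8z\sqrt n$ and $R=\inf\{x\ge0:Q(x)\ge V\}$, which may be infinite. We show that $|\hat\mu_z|\le10\delta$.

*The trimmed range.* The counts $\#\{Y_i<0\}$ and $\#\{Y_i>0\}$ have mean at most $n/2$. If $R<\infty$, the counts $\#\{Y_i\le R\}$ and $\#\{Y_i\ge-R\}$ have mean $n/2+Q(R)/2\ge n/2+2a$. Each count has variance at most $n/4$. By Chebyshev's inequality,

$$
0\in I\subset[-R,R]
$$

except with probability $n/a^2=1/(4z^2)$.

If $R\le10\delta$, we are done. Otherwise $Q(\delta)\le V$, and it suffices to show that $H(\theta)<H(0)$ whenever $10\delta<|\theta|\le R$.

*Near points.* Consider $10\delta<|\theta|\le10$, a range that is empty unless $\delta<1$. For $|\theta|\le10$, concavity gives $v(\theta)\le Q(14)\le14V/\delta$. Let $x=10\cdot2^j\delta<10$ with $j\ge0$. By the Cauchy–Schwarz inequality applied to $W'$,

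$$
E\sup_{|\theta|\le\min(2x,10)}|W(\theta)-W(0)|^2\le Cx^2V/\delta .
$$

For $|\theta|>x$, Lemma A.1 gives $G(0)-G(\theta)\ge cmx^2$. Hence the probability that $H(\theta)\ge H(0)$ somewhere in $x<|\theta|\le\min(2x,10)$ is at most $CV/(\delta m^2x^2)$. Summing over $j$ and using (2), we get

$$
\frac{CV}{m^2\delta^3}\le\frac{Czu}{\delta^3}\le\frac{C}{C_0^3z^2}. \tag{A.1}
$$

*Far points.* Let $x_0=10\max(1,\delta)$ and suppose that $x_0<R$. Cover the range $x_0<|\theta|\le R$ by the cells $[x,x+1]$ and their reflections, where $x=x_0,x_0+1,\dots$ and $x\le R$. On such a cell, $H$ depends only on the observations in $[x-4,x+5]$. By concavity, their expected number is at most

$$
\frac{Q(x+5)-Q(x-4)}2\le\frac92\,\frac{Q(x-4)}{x-4}\le\frac{8V}x=:v_x .
$$

Note that $m^2/v_x=x/(64zu)$.

Put $\Gamma=G(0)-G(x_0)$. Then $\Gamma\ge m/24$ and $G(0)\le\Gamma+v_{x_0}$. Since $H(0)$ is a sum of independent variables in $[0,1]$, Chernoff's bound gives

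$$
P\bigl(H(0)\le G(0)-\Gamma/2\bigr)\le e^{-\Gamma^2/(8G(0))}\le e^{-cm}+e^{-cx_0/(zu)}. \tag{A.2}
$$

Let $x_1=C_0z^4n$. By Lemma A.2, the probability that $W$ reaches $m/48$ on some cell with $x\le x_1$ is at most

$$
Cx_1e^{-cm}+C(1+zu)\,e^{-cx_0/(zu)}. \tag{A.3}
$$

For a cell with $x>x_1$, the probability that two or more observations fall in $[x-4,x+5]$ is at most $v_x^2/2$. These probabilities sum to at most

$$
CV^2/x_1\le C/(C_0z^2). \tag{A.4}
$$

If at most one observation falls there, then $W\le H\le1<m/48$ on the cell.

By (2), $x_0/(zu)\ge5C_0z\log(e(1+u))$. Choose $C_0$ large, and then the constant in $m\ge C\log(2nz)$ large. The bounds (A.1)–(A.4) then add up to less than $3/(4z^2)$. Outside the corresponding events, every far point satisfies

$$
H(\theta)<G(x_0)+m/48\le G(0)-\Gamma/2<H(0).\qquad\square
$$

For Theorem 2 we need a lemma on the bias of a mean shift step. Let $\nu$ be a finite nonzero measure on $\mathbb R^d$. Write $E_b$ for expectation under the probability measure proportional to $e^{-|y-b|^2/2}\nu(dy)$, and put $M=E_0\,yy^\top$.

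LEMMA A.3. *Suppose that $\nu$ is centrally symmetric about a point $\beta$ with $|\beta|\le c$, and that $E_0e^{3|y|^2/8}\le9$. Then $\operatorname{tr}M<6$ and*

$$
E_0y-\beta=-\bar\Sigma\beta
$$

*for a symmetric matrix $\bar\Sigma$ with $0\preceq\bar\Sigma\preceq M+C|\beta|\,\mathrm{Id}$.*

PROOF. Jensen's inequality gives $\operatorname{tr}M\le\frac83\log9<6$.

The map $F(b)=E_by$ is smooth, and its Jacobian is the covariance matrix $\operatorname{Cov}_b(y)$. By symmetry, $F(\beta)=\beta$. The identity therefore holds with $\bar\Sigma=\int_0^1\operatorname{Cov}_{t\beta}(y)\,dt$.

For $|b|\le1$ we have $|e^{b^\top y}-1|\le|b||y|e^{|y|}$. The exponential moment bound then yields

$$
E_0\bigl[(1+|y|^2)\,|e^{b^\top y}-1|\bigr]\le C|b|.
$$

Consequently, for $|b|\le c$,

$$
\operatorname{Cov}_b(y)\preceq E_b\,yy^\top=\frac{E_0[e^{b^\top y}yy^\top]}{E_0e^{b^\top y}}\preceq M+C|b|\,\mathrm{Id}.\qquad\square
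$$

PROOF OF THEOREM 2. (a) The index $J$ is finite because $0<\hat\lambda_0\le\hat\lambda_j\le n$. By Jensen's inequality,

$$
8\ge\frac{\hat\lambda_{J+1}}{\hat\lambda_J}=\frac{\sum_iw_ie^{3|y_i|^2/8}}{\sum_iw_i}\ge\exp\bigl(\tfrac38\operatorname{tr}\hat M\bigr).
$$

Hence $\operatorname{tr}\hat M<5.6$ and $\dim B<30\cdot5.6=168$.

(b) Let $\gamma\le1/20$ be a small constant, and put $\lambda_j=E\hat\lambda_j$. At least $m$ observations satisfy $E|X_i-\theta|^2\le2h_0^2$, so Jensen's inequality gives $\lambda_0\ge m/e$. Let $J^*$ be the least $j$ with $\lambda_{j+1}\le6\lambda_j$. Since $\lambda_j$ is nondecreasing,

$$
\lambda_j\ge6^{j-1}m/e\qquad\text{for }j\le J^*+1. \tag{A.5}
$$

For each $j$, put $y_{ij}=(X_i-\theta)/h_j$ and

$$
S_j=\sum_ie^{-|y_{ij}|^2/2}\,\bigl(1,\ y_{ij},\ y_{ij}y_{ij}^\top\bigr).
$$

We regard $S_j$ as a vector in a Euclidean space, with the Frobenius norm on the last component. Since $e^{-t}(1+t+t^2)\le Ce^{-t/2}$ for $t\ge0$, independence gives $E|S_j-ES_j|^2\le C\lambda_j$. By Chebyshev's inequality and a union bound, with probability at least $1-z^{-2}$,

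$$
\frac{|S_j-ES_j|}{\lambda_j}\le\varepsilon_j:=\frac{Cz\,(1.1)^j}{\sqrt{\lambda_j}}\qquad\text{for all }j\ge0 .
$$

We work on this event. Since $2.2<\sqrt6$, the bound (A.5) implies that, for $j\le J^*+1$,

$$
h_j\varepsilon_j\le Czh_0/\sqrt m\qquad\text{and}\qquad\varepsilon_j\le\gamma, \tag{A.6}
$$

provided that $m/z^2$ is large in terms of $\gamma$. In particular, $\hat\lambda_j/\lambda_j\in[0.95,1.05]$ for these $j$. It follows that $J\le J^*$ and $\lambda_{J+1}\le9\lambda_J$.

For each fixed $j$, let $\nu_j$ be the sum over $i$ of the laws of $y_{ij}$. We apply Lemma A.3 to $\nu_J$. This measure is symmetric about $\beta=(\mu-\theta)/h_J$, we have $|\beta|\le\gamma$, and $E_0e^{3|y|^2/8}=\lambda_{J+1}/\lambda_J\le9$. The lemma gives

$$
\theta+h_JE_0y-\mu=\bar\Sigma(\theta-\mu).
$$

We now compare the ratios of the components of $S_J$ with those of its mean. Since $\operatorname{tr}M<6$, and hence $|E_0y|<3$,

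$$
|\theta^+-\theta-h_JE_0y|\le Ch_J\varepsilon_J,\qquad\|\hat M-M\|\le C\varepsilon_J\le C\gamma .
$$

Thus $0\preceq\bar\Sigma\preceq\hat M+C\gamma\,\mathrm{Id}$, where $C$ does not depend on $\gamma$. For $\gamma$ small enough,

$$
\|\Pi\bar\Sigma\|^2\le\|\bar\Sigma\|\,\|\Pi\bar\Sigma\Pi\|\le(5.6+C\gamma)\bigl(\tfrac1{30}+C\gamma\bigr)\le\tfrac14 .
$$

Together with (A.6), this proves the claim. □

PROOF OF THEOREM 3. In this proof, constants may depend on $\tau$. Write $f=f(u)$ and $m_t=\pi_tm/2\ge m/(16t^2)$.

By Chernoff's bound and ($\mathcal B1$), except with probability $\tau/4$, batch $0$ contains at least $m/4$ precise observations and each batch $(t,1)$, $(t,2)$ contains at least $m_t$. We condition on such an assignment. The batches are then independent. Moreover, ($\mathcal B1$) implies that

$$
m\ge C\log(2nz_0),\qquad m_t\ge Cz_t^2,\qquad m_t\ge C\log(2nz_t)\quad(1\le t\le T),
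$$

with $C$ as large as Theorems 1 and 2 require.

Put $e_t=|\theta_t-\mu|$. Theorem 1 and (2), applied to the $d$ coordinates, give

$$
e_T\le C_1d^{3/2}f
$$

except with probability $\tau/4$.

Consider round $t$ and condition on the batches used earlier. If $e_t\le\gamma s_t$, then Theorem 2 applies to batch $(t,1)$, by ($\mathcal B2$). Given that batch too, the basis of $B$ is fixed, and Theorem 1 applies to each projection of batch $(t,2)$. By (2), $f(\sqrt n/m_t^2)\le Ct^8f$. Therefore, except with conditional probability $169z_t^{-2}$,

$$
e_{t-1}\le\tfrac12e_t+C_2\,t^2s_t/\sqrt m+C_3\,t^{10}f. \tag{A.7}
$$

The constants $C_1,C_2,C_3$ do not depend on $K$, and $\sum_t169z_t^{-2}<\tau/2$.

It remains to verify that $e_t\le\gamma s_t$ in each round. We have $s\ge f$ and $(3/2)^T\ge d^{3/2}$. So $K$ can be chosen such that

$$
C_1d^{3/2}f\le\gamma s_T\qquad\text{and}\qquad C_3t^{10}f\le\gamma s_t/12\quad\text{for all }t\ge1 .
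$$

By ($\mathcal B1$), we also have $C_2T^2/\sqrt m\le\gamma/12$. Hence $e_T\le\gamma s_T$, and (A.7) carries $e_t\le\gamma s_t$ over to $e_{t-1}\le\frac23\gamma s_t=\gamma s_{t-1}$.

With probability at least $1-\tau$, inequality (A.7) therefore holds in every round. Since $2^{-T}\le d^{-3/2}$,

$$
e_0\le C_1f+\sum_{t\ge1}2^{1-t}\Bigl(C_2K\,t^2(3/2)^t\frac s{\sqrt m}+C_3t^{10}f\Bigr)\le C'_\tau\Bigl(\frac s{\sqrt m}+f\Bigr).\qquad\square
$$

PROOF OF THEOREM 4. It suffices to treat the two terms separately.

*The term $\sqrt{d/m}$.* Let $m$ observations have law $N(\mu,\mathrm{Id})$ and the others $N(\mu,n\,\mathrm{Id})$. Give $\mu$ the prior $N(0,\mathrm{Id})$. The posterior is spherical Gaussian with precision at most $3m$. Among balls of a given radius, the one centered at the posterior mean has the largest posterior mass [1]. Hence

$$
P\bigl(|\tilde\mu-\mu|^2\le d/(30m)\bigr)\le P(\chi_d^2\le d/10)\le\tfrac12 .
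$$

If $m>n/4$, then $f(u)\le Cm^{-1/2}$ and we are done. From now on let $m\le n/4$.

*Reduction to a mixture.* Make the last $d-1$ coordinates independent standard normal noise, so that the problem is one-dimensional. As in [10], give each observation variance 1 with probability $p=2m/n\le1/2$, and variance $\sigma^2\ge1$ otherwise. The observations are then i.i.d. with density

$$
q_\mu=(1-p)\varphi_\sigma(\cdot-\mu)+p\,\varphi_1(\cdot-\mu),
$$

where $\varphi_\sigma$ is the $N(0,\sigma^2)$ density. Assumption ($\mathcal A2$) fails with probability at most $e^{-m/4}\le1/8$.

Suppose that two priors for $\mu$ have supports $2\delta$ apart, and that the resulting laws of the data are within total variation distance $1/4$. Under one of them, the error is at least $\delta$ with probability at least $3/8$. Some fixed $\mu$ and some variance pattern satisfying ($\mathcal A2$) then give probability at least $1/4$.

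*The bound $u^{1/3}$.* Since $\varphi_1\le\sigma\varphi_\sigma$, we have $\int(\varphi_1')^2/\varphi_\sigma\le\sigma$. The Fisher information of $q_0$ is therefore at most $2\sigma^{-2}+4p^2\sigma$. For $\sigma=p^{-2/3}$, this equals $6p^{4/3}$, and so

$$
\int\bigl(\sqrt{q_\delta}-\sqrt{q_{-\delta}}\bigr)^2\le6\delta^2p^{4/3}.
$$

The $n$-fold products are within total variation distance $\delta(6np^{4/3})^{1/2}$, which is at most $1/4$ for $\delta=cu^{1/3}$. This settles the case $u\le u_0$ for any fixed constant $u_0$.

*The bound $u\log u$.* Let $u>u_0$, and put

$$
\sigma=c_1\frac n{m^2}\log u,\qquad\delta=\frac{c_2\sigma}{\sqrt n}=c_1c_2\,u\log u,
$$

with small constants $c_1,c_2$. For $u_0$ large we have $\sigma\ge2$, and also $2\delta\le\sigma$. The two priors are uniform on $[\delta,2\delta]$ and on $[-2\delta,-\delta]$. We compare both mixtures with $\varphi_\sigma^{\otimes n}$ by the second moment method.

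For $|\mu|,|\mu'|\le2\delta$, Gaussian integration gives

$$
\int\frac{\varphi_\sigma(x-\mu)\varphi_\sigma(x-\mu')}{\varphi_\sigma(x)}\,dx=e^{\mu\mu'/\sigma^2},\qquad
\int\frac{\varphi_1(x-\mu)\varphi_\sigma(x-\mu')}{\varphi_\sigma(x)}\,dx\le e^{\mu\mu'/\sigma^2},
$$

and

$$
\int\frac{\varphi_1(x-\mu)\varphi_1(x-\mu')}{\varphi_\sigma(x)}\,dx\le C\sigma e^{-(\mu-\mu')^2/4}.
$$

Let $\mu,\mu'$ be independent draws from either prior, and put $\kappa=e^{-(\mu-\mu')^2/4}$. The chi-squared divergence of the mixture from $\varphi_\sigma^{\otimes n}$ satisfies

$$
1+\chi^2=E\Bigl(\int\frac{q_\mu q_{\mu'}}{\varphi_\sigma}\Bigr)^n\le e^{4c_2^2}\,Ee^{A\kappa},\qquad A=Cnp^2\sigma=4Cc_1\log u .
$$

Choose $c_1$ so that $e^A\le\sqrt u$. By convexity, $e^{A\kappa}\le1+\kappa e^A$, and $E\kappa\le2\sqrt\pi/\delta$. Hence

$$
1+\chi^2\le e^{4c_2^2}\Bigl(1+\frac{2\sqrt\pi}{c_1c_2\sqrt u\log u}\Bigr)\le\frac{17}{16}
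$$

if $c_2$ is small and $u_0$ is then taken large. Each mixture is thus within total variation distance $1/8$ of $\varphi_\sigma^{\otimes n}$, and the two are within $1/4$ of each other. Since $\delta\ge cf(u)$, the proof is complete. □

## REFERENCES

[1] ANDERSON, T. W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. *Proc. Amer. Math. Soc.* **6** 170–176.

[2] CHIERICHETTI, F., DASGUPTA, A., KUMAR, R. and LATTANZI, S. (2014). Learning entangled single-sample Gaussians. In *Proc. 25th ACM–SIAM Symposium on Discrete Algorithms*.

[3] COMPTON, S. and VALIANT, G. (2024). Near-optimal mean estimation with unknown, heteroskedastic variances. In *Proc. 56th ACM Symposium on Theory of Computing*.

[4] DEVROYE, L., LATTANZI, S., LUGOSI, G. and ZHIVOTOVSKIY, N. (2023). On mean estimation for heteroscedastic random variables. *Ann. Inst. H. Poincaré Probab. Statist.* **59** 1–20.

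[5] DHARMADHIKARI, S. and JOAG-DEV, K. (1988). *Unimodality, Convexity, and Applications.* Academic Press, Boston.

[6] DIAKONIKOLAS, I., KANE, D. M., LIU, S. and PITTAS, T. (2025). Entangled mean estimation in high dimensions. In *Proc. 57th ACM Symposium on Theory of Computing*.

[7] HAN, Y., SHETTY, A. and SHKROB, J. (2026). An empirical Bayes perspective on heteroskedastic mean estimation. Preprint.

[8] HILLEBRAND, M. and MÜLLER, CH. H. (2007). Outlier robust corner-preserving methods for reconstructing noisy images. *Ann. Statist.* **35** 132–165.

[9] LAI, K. A., RAO, A. B. and VEMPALA, S. (2016). Agnostic estimation of mean and covariance. In *Proc. 57th IEEE Symposium on Foundations of Computer Science*.

[10] LIANG, Y. and YUAN, H. (2020). Learning entangled single-sample Gaussians in the subset-of-signals model. In *Proc. 33rd Conference on Learning Theory*.

[11] PENSIA, A., JOG, V. and LOH, P.-L. (2022). Estimating location parameters in sample-heterogeneous distributions. *Inf. Inference* **11** 959–1036.
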